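\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\newtheorem{mcor}[mtheo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\tr}{tr}
\def\bA{\mathbb A}\def\bC{\mathbb C}\def\bD{\mathbb D}\def\bH{\mathbb H}
\def\bN{\mathbb N}\def\bP{\mathbb P}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cS{\mathcal S}
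\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cW{\mathcal W}\def\fE{\mathfrak E}

\title[Entropy and closure of zero exponent measures]{Entropy and closure of the zero exponent measures\\ for typical elliptic matrix cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every elliptic one-step ${\rm SL}(2,\bR)$ cocycle, we determine where the ergodic measures with zero Lyapunov exponent accumulate and how much entropy they carry. An invariant measure is a weak$\ast$ limit of them if and only if its entropy is at least its top exponent. The largest limiting entropy of the approximating measures is the difference of these two numbers. In particular, the supremum of the entropies of zero exponent measures is the exponential growth rate of the sum of the inverse norms of all products of length $n$. The upper bound comes from a cascade of parameter exclusions. The lower bound comes from a transversality argument that makes long hyperbolic products cancel in pairs.
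\end{abstract}

\maketitle

\section{Introduction}

A tuple $\bA=(A_1,\ldots,A_N)$, $N\ge2$, of matrices in $G={\rm SL}(2,\bR)$ generates a cocycle over the shift $\sigma$ on $\Sigma=\{1,\ldots,N\}^{\bN_0}$. For a word $w=w_1\ldots w_n$ of length $|w|=n$, put $A_w=A_{w_n}\cdots A_{w_1}$. For $\xi\in\Sigma$, put $\xi|n=\xi_0\ldots\xi_{n-1}$. Let $\cM$ be the space of $\sigma$-invariant probability measures with the weak$\ast$ topology. Every $\nu\in\cM$ has an entropy $h(\nu)$ and a \emph{top Lyapunov exponent}
\[
\lambda(\nu)=\lambda(\bA,\nu)=\lim_{n\to\infty}\frac1n\int\log\|A_{\xi|n}\|\,d\nu(\xi).
\]
By Furstenberg's theorem \cite{Fur}, the exponent of a nondegenerate Bernoulli measure is positive whenever the cocycle is strongly irreducible and proximal.

The cocycle is \emph{elliptic} if $|\tr A_w|<2$ for some word $w$. Elliptic cocycles form an open set $\fE_N\subset G^N$, and together with the uniformly hyperbolic ones they are dense \cite{Yoc}. For $\bA\in\fE_N$ we consider
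\[
\cM_0(\bA)=\{\nu\in\cM\colon \nu\text{ ergodic},\ \lambda(\bA,\nu)=0\},
\qquad
h_0(\bA)=\sup_{\nu\in\cM_0(\bA)}h(\nu).
\]
The set $\cM_0(\bA)$ is known to be large for an open and dense subset of $\fE_N$. Zero exponents then occur with positive entropy \cite{BocRam}. D\'iaz, Gelfert, and Rams proved that $0<h_0(\bA)<\log N$, and that $h_0(\bA)$ is the topological entropy of the set of sequences with subexponential growth \cite{DGR19,DGR22}. In \cite{DGR23}, our starting point, they showed that loosely Bernoulli measures are weak$\ast$ and entropy-dense in $\cM_0(\bA)$ and realize every entropy in $[0,h_0(\bA))$.

Their constructions start from measures whose exponent is already small. Two questions remain: what is the value of $h_0(\bA)$, and where does $\cM_0(\bA)$ lie inside $\cM$? The second one includes the question of whether the positivity in Furstenberg's theorem survives arbitrary stationary perturbations of the measure. We answer both for almost every elliptic cocycle. Here ``almost every'' refers to the Haar measure on $G^N$.

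\begin{mtheo}\label{thA}
For every $\bA$ in a subset of $\fE_N$ that is residual and has full measure,
\[
h_0(\bA)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\frac1{\|A_w\|}
=\sup_{\nu\in\cM}\big(h(\nu)-\lambda(\nu)\big).
\]
\end{mtheo}

The limit is also a supremum over $n$, so each $n$ gives an explicit lower bound. The first one is $h_0(\bA)\ge\log\sum_i\|A_i\|^{-1}$. The next result is a local version of this formula.

\begin{mtheo}\label{thB}
For almost every $\bA\in\fE_N$,
\[
\overline{\cM_0(\bA)}=\{\nu\in\cM\colon h(\nu)\ge\lambda(\nu)\}.
\]
Moreover, for every $\nu$ in this set,
\[
\max\Big\{\limsup_{j\to\infty}h(\nu_j)\colon \nu_j\in\cM_0(\bA),\ \nu_j\to\nu\Big\}=h(\nu)-\lambda(\nu).
\]
\end{mtheo}

The exceptional set of cocycles does not depend on $\nu$. As a consequence we get an alternative in the spirit of the Ma\~n\'e--Bochi theorem \cite{Boc}, in which the measure is perturbed and the matrices stay fixed.

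\begin{mcor}\label{corC}
For almost every $\bA\in\fE_N$ and every ergodic $\nu\in\cM$:
\begin{enumerate}
\item if $h(\nu)<\lambda(\nu)$, then $\lambda\colon\cM\to\bR$ is continuous at $\nu$;
\item if $h(\nu)\ge\lambda(\nu)$, then $\nu$ is a limit of ergodic measures with zero exponent.
\end{enumerate}
\end{mcor}

In particular, for these cocycles, Furstenberg's conclusion extends to a neighborhood of a Bernoulli measure exactly when the exponent of that measure exceeds its entropy.

The following count suggests the answer. There are about $e^{nh(\nu)}$ words of length $n$ that are typical for $\nu$, and their norms are about $e^{n\lambda(\nu)}$. Two of them cancel when two directions agree up to $e^{-2n\lambda(\nu)}$. If these directions were random, about $e^{2n(h(\nu)-\lambda(\nu))}$ pairs would cancel. The two theorems below say that typically one can do no better than this count, and that one can do as well. The results above are deduced from them.

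Let $R_\theta$ be the rotation by $\theta$ and put $\bA^\theta=(R_\theta A_1,\ldots,R_\theta A_N)$.

\begin{mtheo}\label{thD}
For every $\bA\in G^N$ and $s\in(0,1)$, the function $\nu\mapsto h(\nu)-s\lambda(\bA^\theta,\nu)$ is upper semicontinuous on $\cM$ for all $\theta$ outside a set of Hausdorff dimension at most $s$. For almost every $\bA\in G^N$, the function $h-\lambda$ is upper semicontinuous on $\cM$.
\end{mtheo}

We say that $\nu\in\cM$ has \emph{bounded products} if $\|A_{\xi|n}\|$ is bounded uniformly in $n\in\bN$ and in $\xi$ in the support of $\nu$. Such a measure has zero exponent.

\begin{mtheo}\label{thE}
For every $\bA$ in a subset of $\fE_N$ that is residual and has full measure, the following holds. Every $\nu\in\cM$ with $h(\nu)>\lambda(\nu)$ is a limit of ergodic measures $\nu_j$ with bounded products such that $\liminf_jh(\nu_j)\ge h(\nu)-\lambda(\nu)$.
\end{mtheo}

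A null set has to be removed in Theorems \ref{thB} and \ref{thD}: their conclusions fail on a residual subset of an open set of cocycles, see Remark \ref{remsharp}. We do not decide whether the supremum defining $h_0(\bA)$ is attained.

Let us place these results in context. The growth rate of $\sum_{|w|=n}\|A_w\|^t$ is known to be constant for sufficiently negative $t$ for a large class of elliptic cocycles, see \cite{DGR19} and the discussion in \cite{Rus}. Rush \cite{Rus} proves that it is analytic on an interval $(t_c,0)$, where $-1\le t_c<0$. Theorem \ref{thA} shows that typically it has reached its final value $h_0(\bA)$ at $t=-1$. For the Dirac mass at a fixed point, the stability of a positive exponent is a question of Bochi and Fayad \cite{BocFay}, studied in \cite{FayKri,AviRob}. Theorem \ref{thD} includes that zero entropy case, but our concern is the exact rate of exchange between entropy and exponent when the entropy is positive. For smooth surface diffeomorphisms, Buzzi, Crovisier, and Sarig \cite{BCS} showed by other methods that a drop of the exponent forces a drop of the entropy. Finally, the threshold $h=\lambda$ is the point where two sets of directions, each of dimension $h/(2\lambda)$, have dimensions adding up to one. It is the same threshold as in homoclinic bifurcations and in the intersection of Cantor sets \cite{PalTak,MorYoc}.

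The proof of Theorem \ref{thD} is a parameter exclusion, a method used for cocycles for example in \cite{You}. Cancellations can be nested inside each other to any depth, and all words have to be handled at once. We do this with one generating function for each arc of parameters. The proof of Theorem \ref{thE} is a second moment argument, modeled on Kaufman's proof of Marstrand's projection theorem \cite{Kau}. We obtain transversality by placing high powers of two elliptic words between the products that are to cancel. The only deep result that we import is the dimension formula of Hochman and Solomyak \cite{HocSol}, stated as Theorem \ref{thHS}.

Section \ref{secwords} fixes notation and turns words of small norm into measures with bounded products. Sections \ref{secvalleys} and \ref{seccascade} prove Theorem \ref{thD}. Section \ref{sectypical} collects properties of typical elliptic cocycles. Sections \ref{sechorse} and \ref{secmatch} prove Theorem \ref{thE}. In Section \ref{secfinal} we deduce Theorems \ref{thA} and \ref{thB} and Corollary \ref{corC}.

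\section{Words, measures, and bounded products}\label{secwords}

In this section we pass from measures to collections of words and back.

\subsection{Preliminaries}

We identify $\bP^1$ with $\bR/\pi\bZ$. A point $x\in\bP^1$ also stands for either of the unit vectors $\pm(\cos x,\sin x)$. Let $f_g$ be the projective action of $g\in G$, and write $f_w=f_{A_w}$. With $d(x,y)=|\sin(x-y)|=|\det(x,y)|$, we have
\begin{equation}\label{eqproj}
f_g'(x)=\|gx\|^{-2},\qquad d(f_gx,f_gy)^2=f_g'(x)\,f_g'(y)\,d(x,y)^2.
\end{equation}

Denote by $[v]$ the cylinder of a word $v$. We metrize $\cM$ by
\[
\dist(\nu,\nu')=\sum_{k\ge1}2^{-k}\max_{|v|=k}\big|\nu[v]-\nu'[v]\big|\le1.
\]
Let $\nu_w$ be the invariant measure on the orbit of $www\ldots$. If $w=v_1\ldots v_r$ is a concatenation, then counting occurrences of subwords gives
\begin{equation}\label{eqconcat}
\dist(\nu_w,\nu)\le\frac r{|w|}+\sum_{i=1}^r\frac{|v_i|}{|w|}\dist(\nu_{v_i},\nu).
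\end{equation}
The functions $h$ and $\lambda$ are affine and upper semicontinuous on $\cM$, and they integrate over ergodic decompositions. The exponent is also upper semicontinuous in $\bA$.

A \emph{lift} of $\nu\in\cM$ is a probability measure $\mu$ on $\Sigma\times\bP^1$ that projects to $\nu$ and is invariant under $(\xi,x)\mapsto(\sigma\xi,f_{\xi_0}x)$. Every $\nu$ has a lift, which can be chosen ergodic if $\nu$ is ergodic. Put
\[
\Lambda_m(\mu)=\frac1m\int\Big|\log\|A_{\xi|m}x\|\Big|\,d\mu(\xi,x).
\]
By Oseledets' theorem, for $\nu$-almost every $\xi$ and every $x$, the sequence $\frac1m\log\|A_{\xi|m}x\|$ converges to plus or minus the exponent at $\xi$. Hence
\begin{equation}\label{eqLambda}
\lim_{m\to\infty}\Lambda_m(\mu)=\lambda(\nu)\quad\text{for every lift $\mu$ of $\nu$.}
\end{equation}

\begin{lemma}[Typical words]\label{lemtypical}
Let $\nu\in\cM$ and $\varepsilon>0$. For all large $n$ there are at least $e^{(h(\nu)-\varepsilon)n}$ words $w$ of length $n$ with $\dist(\nu_w,\nu)<\varepsilon$ and $\|A_w\|\le e^{(\lambda(\nu)+\varepsilon)n}$.
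\end{lemma}

\begin{proof}
For ergodic $\nu$ this follows from the theorems of Birkhoff, Kingman, and Shannon--McMillan--Breiman. In general, the ergodic decomposition gives a finite convex combination of ergodic measures that is close to $\nu$ and has almost the same entropy and exponent. Concatenate typical words for these ergodic measures, with lengths proportional to their weights, and use \eqref{eqconcat}.
\end{proof}

\subsection{From small norms to bounded products}

Call $\bA$ \emph{dense} if the semigroup $\{A_w\}$ is dense in $G$. Correcting a product by short words, as in the next proof, is a known device, compare \cite{BocRam,DGR22}.

\begin{lemma}\label{lembounded}
Let $\bA$ be dense, $\nu\in\cM$, and $c\ge0$. Suppose that for every $\varepsilon>0$ there are arbitrarily large $n$ and at least $e^{(c-\varepsilon)n}$ words $w$ of length $n$ with $\dist(\nu_w,\nu)<\varepsilon$ and $\|A_w\|\le e^{\varepsilon n}$. Then $\nu$ is a limit of ergodic measures $\nu_j$ with bounded products and $\liminf_jh(\nu_j)\ge c$.
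\end{lemma}

\begin{proof}
By density and compactness, there is a finite set of words such that every unit vector $x$ satisfies $\|A_vx\|<1/4$ for some $v$ in this set. Given $g\in G$, apply this to the direction of the major axis of the image of the unit circle under $g$. We get $\|A_vg\|\le\|g\|/4+\|A_v\|/\|g\|$, which is at most $\|g\|/2$ if $\|g\|$ is large. By iteration, there is $L>1$ such that every $g$ has a possibly empty word $v(g)$ with
\[
|v(g)|\le L\log\|g\|\quad\text{and}\quad\|A_{v(g)}\,g\|\le L.
\]

Fix $\varepsilon$ and $n$. For any sequence $w_1,w_2,\ldots$ of words as in the hypothesis, define inductively $v_i=v(A_{w_1v_1\ldots v_{i-1}w_i})$. Then $|v_i|\le n':=L(\varepsilon n+\log L)$. Along the sequences $w_1v_1w_2v_2\ldots$, the products over all prefixes are uniformly bounded, and hence so are the products over all subwords. Let $X$ be the smallest subshift containing these sequences. Every invariant measure on $X$ has bounded products.

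Different choices of $w_1,\ldots,w_r$ give sequences that differ in their first $r(n+n')$ letters. So the topological entropy of $X$ is at least $(c-\varepsilon)n/(n+n')$. By \eqref{eqconcat}, applied to long prefixes of a generic point, every ergodic measure on $X$ is within $\varepsilon+(n'+2)/n$ of $\nu$. Take an ergodic measure of maximal entropy on $X$, with $\varepsilon$ small and $n$ large.
\end{proof}

\section{Valleys and resonant parameters}\label{secvalleys}

Cancellation in a product makes the norm of a vector go up and down. In this section we measure these oscillations, and we show that a large one occurs only near a short list of parameters.

\subsection{Valleys of a sequence}

The following notion is a discrete version of the $h$-minima of Neveu and Pitman \cite{NevPit}.

\begin{definition}[Depth]
Let $a=(a_0,\ldots,a_n)$ be a real sequence and $0<t<n$. The \emph{depth} $D(t)$ is the largest $\ell>0$ for which there are $p<t<q$ with
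\[
a_p,a_q\ge a_t+\ell,\qquad a_i>a_t\ \text{ for }p\le i<t,\qquad a_i\ge a_t\ \text{ for }t<i\le q.
\]
If there is no such $\ell$, then $D(t)=0$. For $\ell>0$ put
\[
V_\ell=\{t\colon D(t)\ge\ell\},\qquad
\Delta_\ell(a)=\sum_t\max\{D(t)-\ell,0\}=\int_\ell^\infty\card V_y\,dy.
\]
\end{definition}

\begin{lemma}\label{lemvalley}
Let $\ell>0$.
\begin{enumerate}
\item[(a)] If $t<t'$ belong to $V_\ell$, then $a_i\ge\max\{a_t,a_{t'}\}+\ell$ for some $i$ with $t<i<t'$.
\item[(b)] For any $0\le t_1<\cdots<t_r\le n$,
\[
\sum_{i=2}^r|a_{t_i}-a_{t_{i-1}}|\le2\Delta_\ell(a)+2r\ell+(2\max a-a_0-a_n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a_t\le a_{t'}$, the index $p$ associated to $t'$ is larger than $t$, and we take $i=p$. If $a_t>a_{t'}$, the index $q$ associated to $t$ is smaller than $t'$, and we take $i=q$.

(b) Add $0$ and $n$ to the sample $t_1,\ldots,t_r$. This does not decrease the left-hand side. Given $y\in\bR$, call a sample time \emph{low} if the value of $a$ there is at most $y$, and \emph{high} otherwise. The left-hand side is the integral over $y$ of the number of changes between low and high. The maximal runs of low sample times that contain $0$ or $n$ contribute at most $2\max a-a_0-a_n$ to this integral.

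Every other maximal low run accounts for two changes and lies between two high sample times $p<q$. Let $t$ be the first point where $a$ attains its minimum on $[p,q]$. Then $a_t\le y<a_t+D(t)$, and different runs give different $t$. Either $y\in[a_t+\ell,a_t+D(t))$, or each sample time $t_i$ in the run satisfies $y\in[a_{t_i},a_{t_i}+\ell)$. So the number of these runs has integral at most $\Delta_\ell(a)+r\ell$.
\end{proof}

\subsection{Resonant parameters}

Fix $\bA\in G^N$. Write $A_v^\theta$ and $f_v^\theta$ for the products and the projective maps of $\bA^\theta$. Adding $\pi$ to $\theta$ only changes signs, so we take $\theta\in\bR/\pi\bZ$. By the chain rule, for every nonempty word $v$ and every $x$,
\begin{equation}\label{eqmono}
\partial_\theta f_v^\theta(x)\ge1,\qquad\partial_\theta(f_v^\theta)^{-1}(x)<0.
\end{equation}
Let $Z_v$ be the set of $\theta$ at which some entry of $A_v^\theta$ vanishes. Each entry is a homogeneous polynomial of degree $|v|$ in $(\cos\theta,\sin\theta)$. By \eqref{eqmono}, it is not identically zero. Hence
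\begin{equation}\label{eqZ}
\card Z_v\le4|v|.
\end{equation}

\begin{lemma}\label{lemres}
Let $v=v'v''$ and $\ell>0$. Suppose that a vector $z\ne0$ satisfies $\|A^\theta_{v'}z\|\ge e^\ell\max\{\|z\|,\|A^\theta_vz\|\}$. Then $\theta$ is within $5e^{-2\ell}$ of $Z_v$.
\end{lemma}

\begin{proof}
Put $g=A^\theta_{v'}$ and $x=gz/\|gz\|$. Then $\|g^{-1}x\|\le e^{-\ell}$ and $\|g\|\ge e^\ell$. One of the two standard basis vectors, say $b$, has $\|gb\|\ge e^\ell/\sqrt2$. Thus
\[
d(f^\theta_{v'}b,x)=\frac{|\det(b,g^{-1}x)|}{\|gb\|}\le\sqrt2\,e^{-2\ell}.
\]
The same argument with $g=(A_{v''}^\theta)^{-1}$ and the same $x$ gives a basis vector $b'$ with $d((f^\theta_{v''})^{-1}b',x)\le\sqrt2e^{-2\ell}$. So the angle between $f^\theta_{v'}b$ and $(f^\theta_{v''})^{-1}b'$ is at most $\pi\sqrt2e^{-2\ell}<5e^{-2\ell}$. By \eqref{eqmono}, the two points coincide at a parameter $\theta'$ within that distance of $\theta$. Then $A_v^{\theta'}b$ is parallel to $b'$, so $\theta'\in Z_v$.
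\end{proof}

\section{Cascade of parameter exclusions and proof of Theorem \ref{thD}}\label{seccascade}

We first bound an exponential moment of the total depth of the deep valleys. Then we convert this bound into an inequality between entropy and exponent. We keep $\bA\in G^N$ fixed.

\subsection{An exponential moment}

A \emph{weight} is a positive function $q$ on words such that $q(\emptyset)=1$, $q(uv)\le q(u)q(v)$, and $\|q\|:=\sum_wq(w)<\infty$.

Given $\theta$, a word $w$ of length $n$, and $x\in\bP^1$, consider the sequence $a_t=\log\|A^\theta_{w_1\ldots w_t}x\|$, $0\le t\le n$. Let $\Delta_{\ell,\varepsilon}(w)$ be the supremum of $\Delta_\ell(a)$ over those $x$ for which all depths are at most $\varepsilon n$. If there is no such $x$, put $\Delta_{\ell,\varepsilon}(w)=0$.

\begin{proposition}\label{promoment}
Let $q$ be a weight and $s\in(0,1)$. For all $\theta$ outside a set of Hausdorff dimension at most $s$, and for every $\varepsilon>0$, there is $\ell>0$ such that
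\[
\sum_{|w|=n}q(w)\,e^{2s\Delta_{\ell,\varepsilon}(w)}\le e^{4\varepsilon n}\quad\text{for all large }n.
\]
\end{proposition}

\begin{proof}
Divide $\bR/\pi\bZ$ into $2^{k^2}$ equal half-open arcs, starting at $0$. We call them the arcs of \emph{level} $k$. A nonempty word $v$ is \emph{resonant} on such an arc $I$ if $Z_v$ is within $5\cdot2^{-k^2}$ of $I$. By \eqref{eqZ}, $v$ is resonant on at most $24|v|$ arcs of each level.

\smallskip\noindent\textbf{The generating functions.}
Fix an initial level $k_0$ and put $\omega_k(v)=2^{s(2k+1)}e^{-|v|/k^2}$. Let $I$ be an arc of level $k\ge k_0$. If $v$ is not resonant on $I$, put $W_I(v)=0$. Otherwise, put $W_I(v)=\omega_k(v)q(v)$ if $k=k_0$, and
\[
W_I(v)=\omega_k(v)\sum_{j\ge1}\ \sum_{v=v_1\ldots v_j}W_{I'}(v_1)\cdots W_{I'}(v_j)\quad\text{if }k>k_0.
\]
Here $I'$ is the arc of level $k-1$ that contains $I$, and the $v_i$ are nonempty. Let $Y_I=\sum_vW_I(v)$. We have $|v|e^{-|v|/k^2}\le k^2$. So, if $Y_{I'}\le1/2$, the arcs of level $k$ in $I'$ satisfy
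\[
\sum_{I\subset I'}Y_I\le24k^22^{s(2k+1)}\sum_{j\ge1}Y_{I'}^j\le48k^22^{s(2k+1)}Y_{I'}.
\]
In the same way, the sum of $Y_I$ over level $k_0$ is at most $24k_0^22^{s(2k_0+1)}\|q\|$.

\smallskip\noindent\textbf{The excluded parameters.}
We exclude $I$ if $Y_I>1/2$ while all larger arcs of level at least $k_0$ containing $I$ have $Y\le1/2$. By induction, the number of excluded arcs of level $k$ is at most
\[
2\|q\|\prod_{i=1}^k48\,i^2\,2^{s(2i+1)}=2^{sk^2+O(k\log k)},
\]
uniformly in $k_0$. Let $E(k_0)$ be the union of the excluded arcs of all levels. For every $s'>s$, the $s'$-dimensional Hausdorff content of $E(k_0)$ tends to $0$ as $k_0\to\infty$. Hence $E=\bigcup_m\bigcap_{k_0\ge m}E(k_0)$ has dimension at most $s$.

Let $\theta\notin E$ and $\varepsilon>0$. Choose $k_0$ with $\theta\notin E(k_0)$ and $\sum_{k\ge k_0}k^{-2}\le\varepsilon$. The arc $I_k$ of level $k$ containing $\theta$ has $Y_{I_k}\le1/2$ for all $k\ge k_0$. Put $\ell_k=\frac12k^2\log2$ and $\ell=\ell_{k_0}$.

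\smallskip\noindent\textbf{Cutting a word at its valleys.}
Let $K$ be the largest integer with $\ell_K\le\varepsilon n$. Take $w$ of length $n$ and $x$ such that all depths are at most $\varepsilon n$ and $V_\ell\ne\emptyset$. For $k_0\le k\le K$, a \emph{$k$-block} is the part of $w$ between two consecutive points of $V_{\ell_k}$. Let $c_k$ be the number of $k$-blocks. Since $\card V_{\ell_k}\le c_k+1$ and $2(\ell_{k+1}-\ell_k)=(2k+1)\log2$, we have
\begin{equation}\label{eqdepth}
e^{2s\Delta_\ell(a)}\le2^{(K+1)^2}\prod_{k=k_0}^K2^{s(2k+1)c_k}.
\end{equation}

By Lemmas \ref{lemvalley}(a) and \ref{lemres}, every $k$-block is resonant on $I_k$. The sets $V_{\ell_k}$ decrease with $k$, so for $k>k_0$ every $k$-block is a concatenation of $(k-1)$-blocks. List from left to right the blocks that are not contained in a block of higher level. This gives a factorization $w=w'v_1\ldots v_jw''$, $j\ge0$, whose sequence of levels $k(1),\ldots,k(j)$ is first nondecreasing and then nonincreasing. In the recursive definition of $W_{I_{k(i)}}(v_i)$, keep only the term given by the subdivision into blocks. By submultiplicativity of $q$ and the choice of $k_0$,
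\begin{equation}\label{eqfactor}
q(w')\,q(w'')\prod_{i=1}^jW_{I_{k(i)}}(v_i)\ge q(w)\,e^{-\varepsilon n}\prod_{k=k_0}^K2^{s(2k+1)c_k}.
\end{equation}

The sum of the left-hand side of \eqref{eqfactor} over all words $w',w'',v_i$ and all such sequences of levels is at most
\[
\|q\|^2\prod_{k=k_0}^K(1-Y_{I_k})^{-2}\le4^K\|q\|^2.
\]
Words with $\Delta_{\ell,\varepsilon}(w)=0$ contribute at most $\|q\|$ to the sum in the statement. By \eqref{eqdepth} and \eqref{eqfactor}, that sum is therefore at most
\[
\|q\|+e^{\varepsilon n}2^{(K+1)^2}4^K\|q\|^2\le e^{3\varepsilon n+O(\sqrt n)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thD}}

For a continuous function $\varphi\colon\Sigma\to\bR$, let $P(\varphi)$ be its topological pressure and $S_n\varphi$ its Birkhoff sums. As the entropy is upper semicontinuous, \cite[Theorem 9.12]{Wal} gives
\begin{equation}\label{eqdual}
h(\nu)=\inf_\varphi\Big(P(\varphi)-\int\varphi\,d\nu\Big).
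\end{equation}
It suffices to let $\varphi$ range over a fixed countable dense set. For each such $\varphi$ and each rational $\varepsilon>0$,
\[
q(w)=e^{-(P(\varphi)+\varepsilon)|w|}\sup_{[w]}e^{S_{|w|}\varphi}
\]
is a weight. Fix $s\in(0,1)$, and take $\theta$ outside the union of the countably many exceptional sets given by Proposition \ref{promoment}. This union has dimension at most $s$. In what follows, exponents and lifts refer to $\bA^\theta$. Fix $\varphi$ and $\varepsilon$, and let $\ell$ be given by the proposition.

Let $\mu$ be an ergodic lift of some $\nu\in\cM$, and let $m\in\bN$. For $\mu$-almost every $(\xi,x)$, the sequence $a_t=\log\|A^\theta_{\xi|t}x\|$ equals $\pm\lambda(\nu)t+o(t)$. Hence all depths of $(a_0,\ldots,a_n)$ are $o(n)$, and $2\max a-a_0-a_n=\lambda(\nu)n+o(n)$. By Birkhoff's theorem,
\begin{equation}\label{eqbirk}
\sum_{t=0}^{n-m}|a_{t+m}-a_t|=nm\Lambda_m(\mu)+o(n).
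\end{equation}
Apply Lemma \ref{lemvalley}(b) to the residue class modulo $m$ that contributes most to this sum. We get
\[
\liminf_{n\to\infty}\frac2n\Delta_{\ell,\varepsilon}(\xi|n)\ge\Lambda_m(\mu)-\lambda(\nu)-\frac{2\ell}m.
\]
On the other hand, Jensen's inequality and Proposition \ref{promoment} give, for large $n$,
\[
\sum_{|w|=n}\nu[w]\Big(-\log\nu[w]+\log q(w)+2s\Delta_{\ell,\varepsilon}(w)\Big)\le4\varepsilon n.
\]
Divide by $n$ and use Fatou's lemma. This yields
\begin{equation}\label{eqmain}
h(\nu)-s\lambda(\nu)\le P(\varphi)-\int\varphi\,d\nu-s\Lambda_m(\mu)+\frac{2\ell}m+5\varepsilon.
\end{equation}
The number $\ell$ does not depend on $\mu$ or $m$. By ergodic decomposition, \eqref{eqmain} holds for every $\nu\in\cM$ and every lift $\mu$.

Now let $\nu_j\to\nu$. Passing to a subsequence, assume that $h(\nu_j)-s\lambda(\nu_j)$ converges to its upper limit and that lifts $\mu_j$ of $\nu_j$ converge to a lift $\mu$ of $\nu$. The right-hand side of \eqref{eqmain} is continuous in $\mu$. Let first $j\to\infty$ and then $m\to\infty$. By \eqref{eqLambda},
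\[
\limsup_j\big(h(\nu_j)-s\lambda(\nu_j)\big)\le P(\varphi)-\int\varphi\,d\nu-s\lambda(\nu)+5\varepsilon.
\]
Together with \eqref{eqdual}, this proves the first assertion.

Apply it to a sequence $s\nearrow1$. A uniform limit of upper semicontinuous functions is upper semicontinuous. So $h-\lambda(\bA^\theta,\cdot)$ is upper semicontinuous for every $\bA$ and Lebesgue almost every $\theta$. The set of cocycles for which $h-\lambda$ is not upper semicontinuous is the projection of a Borel subset of $G^N\times\cM^\bN$, and is thus measurable. Since $\bA\mapsto\bA^\theta$ preserves the Haar measure, this set is null by Fubini's theorem. \qed

\section{Typical elliptic cocycles}\label{sectypical}

We now turn to Theorem \ref{thE}. This section provides the three properties of a typical cocycle that we need: density, two independently varying rotation angles, and exponential separation inside every horseshoe.

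\subsection{Transcendental cocycles}

\begin{definition}[Transcendental cocycle]
A cocycle $\bA$ is \emph{transcendental} if every polynomial in the matrix entries that has rational coefficients and vanishes at $\bA$ vanishes on all of $G^N$. Let $\Omega$ be the set of transcendental elliptic cocycles.
\end{definition}

The manifold $G^N$ is connected and real analytic. So $\Omega$ is residual and has full measure in $\fE_N$.

\begin{lemma}\label{lemtrans}
Let $\bA\in\Omega$.
\begin{enumerate}
\item[(a)] If $uv\ne vu$ as words, then $A_u$ and $A_v$ do not commute and have no common eigenvector.
\item[(b)] $\bA$ is dense.
\item[(c)] There are words $e_1,e_2$ such that $A_{e_1},A_{e_2}$ are elliptic and do not commute, and the functions $\tr A_{e_1},\tr A_{e_2}$ on $G^N$ have independent differentials at $\bA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the commutator of $A_u$ and $A_v$ has trace $2$ at $\bA$, and hence on all of $G^N$. This fails for the generators of a Schottky group.

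(b) Let $A_w$ be elliptic. The function $\tr A_w$ is not constant on $G^N$, so its value at $\bA$ is a transcendental number. Thus $A_w$ has infinite order. After a conjugation, the closure $S$ of the semigroup contains ${\rm SO}(2)$. By (a), it also contains a matrix outside ${\rm SO}(2)$. By the singular value decomposition, it contains $g={\rm diag}(t,t^{-1})$ for some $t>1$. The norms $\|gR_\theta g\|$ fill the interval $[1,t^2]$. So $S$ contains all matrices of norm at most $t^2$, and hence $S=G$.

(c) Let $\mathbf n(w)\in\bZ^N$ count the occurrences of each letter in $w$. Suppose that a linear form $\kappa$ vanishes on $\mathbf n(w)$ whenever $A_w$ is elliptic. Given $g\in G$, by (b) there is $v$ such that $A_vg$ is elliptic. Then $\kappa(\mathbf n(u))=-\kappa(\mathbf n(v))$ for all $u$ with $A_u$ near $g$. As $\bA$ is dense and $G$ is connected, $\kappa(\mathbf n(u))$ does not depend on $u$. Comparing $u$ with $uu$, we get $\kappa=0$.

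Hence there are elliptic $A_{e_1},A_{e_2}$ with $\mathbf n(e_1),\mathbf n(e_2)$ linearly independent. Commuting words are powers of a common word, so (a) applies to $e_1,e_2$. On the tuples $A_i={\rm diag}(e^{t_i},e^{-t_i})$, the two traces are $2\cosh\langle\mathbf n(e_1),t\rangle$ and $2\cosh\langle\mathbf n(e_2),t\rangle$. Their differentials are therefore independent somewhere on $G^N$. Dependence is expressed by polynomial equations with rational coefficients, so they are independent at $\bA$.
\end{proof}

\subsection{Dimension of stationary measures}

A finite family $\cF$ in $G$ is \emph{exponentially separated} if there is $c>0$ such that, for every $n$, the products of any two different sequences of $n$ members of $\cF$ differ by at least $c^n$ in norm. We use the following case of \cite[Theorem 1.1]{HocSol}.

\begin{theorem}[Hochman--Solomyak]\label{thHS}
Let $\cF\subset G$ be finite and exponentially separated. Assume that the group generated by $\cF$ is unbounded and preserves no nonempty finite subset of $\bP^1$. Let $\lambda_\cF$ be the top exponent of the uniform random product, and let $\eta$ be its stationary measure on $\bP^1$. Then, for $\eta$-almost every $x$,
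\[
\lim_{r\to0}\frac{\log\eta(B(x,r))}{\log r}=\min\Big\{1,\frac{\log\card\cF}{2\lambda_\cF}\Big\}.
\]
\end{theorem}

The next proof adapts Hochman's treatment of analytic families \cite{Hoc}; see also \cite{SolTak}.

\begin{lemma}\label{lemsep}
There is a full measure set $\Omega'\subset\Omega$ with the following property. Let $\bA\in\Omega'$, let $J$ be a closed arc, and let $\cB$ be a set of words of equal length with $f_w(J)\subset\interior J$ for all $w\in\cB$. Then $(A_w)_{w\in\cB}$ is exponentially separated.
\end{lemma}

\begin{proof}
The inclusions are open conditions on $J$ and $\bA$. So it suffices to fix $\cB$, $J$, and a cocycle $\bA^0$ satisfying them, and to treat almost every $\bA$ near $\bA^0$. View $\bP^1$ as the boundary of the upper half-plane $\bH$, with $\infty\notin J$. Let $\bD\subset\bC$ be the open disk with diameter $J$. For $\bA$ in a connected neighborhood $V$ of $\bA^0$ in ${\rm SL}(2,\bC)^N$, the maps $f_w$, $w\in\cB$, send $\bD$ into a fixed compact subset of $\bD$. So they contract the Poincar\'e distance by a uniform factor $\kappa<1$. For $\omega=(w^1,w^2,\ldots)\in\cB^\bN$, the limit
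\[
x_\omega(\bA)=\lim_{n\to\infty}f_{w^1}\circ\cdots\circ f_{w^n}(z),\qquad z\in\bD,
\]
is uniform. It is holomorphic in $\bA\in V$ and continuous in $\omega$.

We claim that $x_\omega\not\equiv x_{\omega'}$ if $\omega\ne\omega'$. Let $\cS$ be the open set of matrices in ${\rm SL}(2,\bC)$ that map the closure of $\bH$ in the Riemann sphere into $\bH$. It is connected, because it fibers over the space of closed disks in $\bH$ with fiber $G$. Its closure contains $G$. With $z\in\bD\cap\bH$, the same limit defines a holomorphic function on $\cS^N$. If $x_\omega\equiv x_{\omega'}$ on $V$, this identity holds on the nonempty open set $V\cap\cS^N$, and hence on $\cS^N$. But at a tuple in $\cS^N$ whose $N$ images of $\bH$ have pairwise disjoint closures, the limit determines the sequence of letters. This proves the claim.

The functions $x_\omega-x_{\omega'}$, where $\omega$ and $\omega'$ have different first entries, thus form a compact family of nonzero holomorphic functions. They are real on $V\cap G^N$. In real analytic coordinates, each has a nonzero directional derivative of some order at $\bA^0$. By compactness and the Cauchy estimates, there are a real ball $B\ni\bA^0$, $k\in\bN$, and $c>0$ such that each function has a directional derivative of order at most $k$ whose modulus is at least $c$ throughout $B$. Recall that a function with $|\phi^{(i)}|\ge1$ on an interval, $i\ge1$, satisfies $\Leb\{|\phi|<r\}\le C_ir^{1/i}$, see \cite{CCW}. Hence
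\[
\Leb\{\bA\in B\colon|x_\omega(\bA)-x_{\omega'}(\bA)|<r\}\le Cr^{1/k}\qquad(0<r<1).
\]
By the Borel--Cantelli lemma, for almost every $\bA\in B$ there is $c_1>0$ such that $|x_\omega-x_{\omega'}|\ge c_1^n$ for all $n$ and all $n$-periodic $\omega,\omega'$ with different first entries.

Write two different compositions of $n$ maps $f_w$ as $g\circ g_1$ and $g\circ g_2$, where $g_1$ and $g_2$ have different outermost words. The fixed points $x_1,x_2\in J$ of $g_1,g_2$ are exponentially far apart by the above. The Poincar\'e distance between $g_1x_1=x_1$ and $g_2x_1$ is at least $1-\kappa$ times the one between $x_1$ and $x_2$. The matrices of $g$, $g_1$, $g_2$ have norm at most $C^n$. So the two compositions differ at $x_1$ by at least $c_2^n$, and their matrices differ by at least $c_3^n$.
\end{proof}

\section{Turning words and horseshoes}\label{sechorse}

This section and the next prove the following local statement.

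\begin{proposition}\label{prolocal}
Let $\bA^0\in\Omega'$ and $\nu\in\cM$ satisfy $c_0:=h(\nu)-\lambda(\bA^0,\nu)>0$, and let $0<\varepsilon<c_0/3$. For almost every $\bA$ in some neighborhood of $\bA^0$, there are infinitely many $n$ for which at least $e^{(c_0-3\varepsilon)n}$ words $w$ of length $n$ satisfy $\dist(\nu_w,\nu)<3\varepsilon$ and $\|A_w\|<e^{\varepsilon n}$.
\end{proposition}

The words will have the form $u\gamma v$. The parts $u$ and $v$ come from a uniformly hyperbolic horseshoe close to $\nu$. The \emph{turning word} $\gamma$ is comparatively short, and its matrix is bounded but moves fast with $\bA$. We construct these ingredients here.

\subsection{Turning words}\label{secturn}

Let $e_1,e_2$ be given by Lemma \ref{lemtrans}(c) for $\bA^0$. Near $\bA^0$, write $A_{e_i}=\exp(\alpha_iX_i)$, where the angle $\alpha_i$ and the matrix $X_i$ depend analytically on $\bA$ and $X_i^2=-{\rm Id}$. As $\tr A_{e_i}=2\cos\alpha_i$, we can complete $\alpha=(\alpha_1,\alpha_2)$ to local coordinates $(\alpha,\zeta)$ on $G^N$. Boxes, gradients $\nabla$, and Lebesgue measure in the parameter space refer to these coordinates. Put
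\[
g(t,\bA)=\exp(t_2X_2)\exp(t_1X_1),\quad t\in\bR^2,\qquad\text{and}\qquad\gamma_k=e_1^ke_2^k.
\]
Then $g$ is $2\pi\bZ^2$-periodic in $t$, and $A_{\gamma_k}=g(k\alpha,\bA)$.

At $\bA^0$ the matrices $X_1,X_2$ are not proportional. So there is $x_0\in\bP^1$ with $X_1x_0$ and $X_2x_0$ independent. Choose $t^0=(0,t^0_2)$ such that $y_0:=f_{g(t^0,\bA^0)}(x_0)$ differs from $x_0$. The map $t\mapsto g(t,\bA^0)x_0\in\bR^2$ is a local diffeomorphism at $t^0$. By \eqref{eqproj}, its expression in polar coordinates is, up to a factor in the second component,
\[
t\mapsto\big(f_{g(t,\bA^0)}(x_0),\ \log f'_{g(t,\bA^0)}(x_0)\big).
\]
Let $M$ be the derivative of this last map at $t^0$, which is invertible. Put $g_z=g(t^0+M^{-1}z,\bA)$.

Choose a small $\rho\in(0,1/10)$ and let $T=[-\rho,\rho]^2$, so that $t^0+M^{-1}T$ embeds in $\bR^2/2\pi\bZ^2$. Then choose small disjoint closed arcs $J^+$ and $J^-$ centered at $x_0$ and $y_0$, and a small box $U$ around $\bA^0$. We make these choices so that, for all $z\in T$, $\bA\in U$, $x\in J^+$, and $y\in J^-$,
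\begin{equation}\label{eqturn}
\big\|\partial_z\big(f_{g_z}(x),\log f'_{g_z}(x)\big)-{\rm Id}\big\|\le\frac1{10},
\qquad|f_{g_0}(x)-y|\le\frac\rho{10}.
\end{equation}
Differences of nearby points of $\bP^1$ are read as small real numbers.

\begin{definition}[Slice]
A \emph{slice of order $k$} is a map $T\ni z\mapsto\bA(z)\in U$ along which $\zeta$ is constant and $\alpha=(t^0+M^{-1}z+2\pi p)/k$ for some fixed $p\in\bZ^2$.
\end{definition}

On a slice of order $k$ we have
\begin{equation}\label{eqslice}
A_{\gamma_k}=g_z\qquad\text{and}\qquad\|\partial_z\bA(z)\|\le\|M^{-1}\|/k.
\end{equation}
Different slices of the same order are disjoint. There is $c_*>0$ such that, for every box $B\subset U$ and all large $k$, the slices of order $k$ contained in $B$ fill at least the proportion $c_*$ of $B$.

\subsection{A horseshoe close to $\nu$}

The proof of the next lemma is a two-dimensional case of an argument of Abels, Margulis, and Soifer \cite{AMS}.

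\begin{lemma}\label{lemhorse}
There is a set $\cB$ of words of a common length $n_0>1/\varepsilon$ such that $\card\cB\ge e^{(h(\nu)-\varepsilon)n_0}$ and such that, at $\bA^0$, every $w\in\cB$ satisfies:
\begin{enumerate}
\item[(a)] $f_w(J^+)\subset\interior J^+$ and $f_w^{-1}(J^-)\subset\interior J^-$, and both maps have derivative less than $1/2$ on these arcs;
\item[(b)] $\|A_w\|\le e^{(\lambda(\bA^0,\nu)+\varepsilon)n_0}$ and $\dist(\nu_w,\nu)<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
By density, some product $H=A_p$ is hyperbolic with attracting point $x_H\in\interior J^+$ and repelling point $y_H\in\interior J^-$. Let $\Pi$ be the projection onto $x_H$ along $y_H$. For every real $2\times2$ matrix $B$ of norm one, there are words $v,v'$ with $\Pi A_{v'}BA_v\Pi\ne0$. By compactness, there are $c>0$ and a finite set of pairs $(v,v')$ such that every word $u$ has a pair in this set for which $g=A_{vuv'}$ satisfies $\|\Pi g\Pi\|\ge c\|g\|$.

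Now $\Pi g\Pi$ is a multiple of $\Pi$, and suitable multiples of $H^r$ converge to $\Pi$. Hence, for one large $r$ independent of $u$, the matrix $H^rgH^r$ is a large multiple of a matrix close to $\Pi$. Its inverse is then a large multiple of a matrix close to ${\rm Id}-\Pi$. So $w=p^rvuv'p^r$ satisfies (a).

Apply Lemma \ref{lemtypical} with $\varepsilon/2$ and a large length, and keep the words $u$ that use the most frequent pair $(v,v')$. We have added a bounded number of letters and kept a fixed proportion of the words. This gives (b) and the bound on the cardinality.
\end{proof}

Let $b=\card\cB$. Let $\chi$ be twice the top exponent of the uniform random product of the matrices $A_w$, $w\in\cB$, at $\bA^0$. Then $\chi\ge\log2$ and
\begin{equation}\label{eqsuper}
\log b-\chi/2\ge(c_0-2\varepsilon)n_0>0.
\end{equation}
Shrink $U$ so that Lemma \ref{lemhorse}(a) holds on its closure. From now on, $C$ and $c$ denote positive constants that depend only on the objects chosen so far. We write $O_1(R)$ for a function whose $C^1$ norm in all its variables is at most $CR$.

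For a concatenation $w$ of words of $\cB$, put $\tau_w(\bA)=\log f_w'(x_0)$.

\begin{lemma}[Distortion]\label{lemdist}
Let $w,w'$ be concatenations of words of $\cB$. For $\bA\in U$, $x\in J^+$, and $y\in J^-$, the points $f_w(x)$ and $f_w^{-1}(y)$ are $O_1(1)$, and
\begin{gather*}
\log f_w'(x)=\tau_w+O_1(1),\qquad\log(f_w^{-1})'(y)=\tau_w+O_1(1),\\
\tau_{ww'}=\tau_w+\tau_{w'}+O_1(1),\qquad\big|\log\|A_w\|+\tau_w/2\big|\le C.
\end{gather*}
\end{lemma}

\begin{proof}
The first assertion follows from the chain rule and a geometric series. By \eqref{eqproj},
\[
\log f_w'(x)-\log(f_w^{-1})'(y)=2\log d(f_wx,y)-2\log d(x,f_w^{-1}y).
\]
The right-hand side is $O_1(1)$, because $J^+$ and $J^-$ are disjoint. Taking $x=x_0$ gives the formula for $(f_w^{-1})'$. Taking $y=y_0$ then gives the one for $f_w'$. The chain rule gives the formula for $\tau_{ww'}$. Finally, the endpoints of $J^+$ form a basis of $\bR^2$, and both have images of norm comparable to $e^{-\tau_w/2}$.
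\end{proof}

\subsection{Separated classes}

The images of $J^+$ under the maps of the horseshoe may overlap. We now split most of its entropy into classes without overlaps, each of dimension larger than $1/2$. By \eqref{eqsuper}, we can fix $a$ with
\[
\tfrac12<a<d_0:=\min\{1,(\log b)/\chi\}.
\]
Let $\cB^m$ be the set of concatenations of $m$ words of $\cB$, and let $Q=\lceil e^{a\chi m}\rceil$.

\begin{lemma}\label{lemclasses}
For every large $m$ there are a box $U_m\subset U$ around $\bA^0$, numbers $\kappa_m\in(0,1)$ and $\tau=-\chi m+o(m)$, a vector $\beta$ with $|\beta|\le Cm$, and two collections $\cP^+,\cP^-$ with the following properties. Each collection consists of pairwise disjoint subsets of $\cB^m$ of cardinality $Q$, called \emph{classes}, and on $U_m$:
\begin{enumerate}
\item[(a)] every word $w$ in a class satisfies $|\tau_w-\tau|\le2$ and $|\nabla\tau_w-\beta|\le2$;
\item[(b)] within a class of $\cP^+$ the arcs $f_w(J^+)$ are at $d$-distance at least $\kappa_m$ from each other, and so are the arcs $f_w^{-1}(J^-)$ within a class of $\cP^-$;
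\item[(c)] $Q\card\cP^\pm\ge b^me^{-o(m)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work at $\bA^0$. The family $(A_w)_{w\in\cB}$ is exponentially separated by Lemma \ref{lemsep}. So is the family of inverses, since $\|g^{-1}-g'^{-1}\|=\|g-g'\|$ in $G$. By Lemma \ref{lemtrans}(a), each family contains two hyperbolic matrices without a common fixed point. Hence Theorem \ref{thHS} applies. The two stationary measures, $\eta^+$ on $J^+$ and $\eta^-$ on $J^-$, both have dimension $d_0$. Note that
\begin{equation}\label{eqstat}
\eta^\pm=b^{-m}\sum_{w\in\cB^m}(f_w^{\pm1})_\ast\eta^\pm.
\end{equation}
By Lemma \ref{lemdist}, $\tau_w/m\to-\chi$ in probability for uniform $w\in\cB^m$.

Let $\varepsilon_m\to0$ slowly enough, and put $r_m=e^{-(\chi-2\varepsilon_m)m}$. Then all but $o(b^m)$ words $w\in\cB^m$ are \emph{regular} in the following sense. First, $|\tau_w+\chi m|\le\varepsilon_mm$, and both arcs $f_w^{\pm1}(J^\pm)$ are shorter than $r_m$. Second, each of these arcs contains a point $x$ with $\eta^\pm(B(x,2r_m))\le r_m^{d_0-\varepsilon_m}$. By \eqref{eqstat}, for each sign, the arc of a regular word meets the arcs of at most $b^mr_m^{d_0-\varepsilon_m}$ regular words, itself included.

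Lemma \ref{lemdist} gives $\tau_w=O_1(m)$ for $w\in\cB^m$. By the pigeonhole principle, there are $\tau$, $\beta$, and a set $\cW$ of at least $b^mm^{-C}$ regular words with $|\tau_w-\tau|\le1$ and $|\nabla\tau_w-\beta|\le1$ at $\bA^0$. As $a<d_0$, for large $m$ we have
\[
Q\,b^mr_m^{d_0-\varepsilon_m}=b^me^{-(d_0-a)\chi m+o(m)}\le\tfrac12\card\cW.
\]
So from any subset containing at least half of $\cW$, we can choose one by one $Q$ words whose arcs $f_w(J^+)$ are pairwise disjoint. Remove such classes from $\cW$ until less than half of it is left. This defines $\cP^+$, and $\cP^-$ is defined in the same way. The box $U_m$ and the number $\kappa_m$ exist by continuity.
\end{proof}

\section{Matching of directions and proof of Theorem \ref{thE}}\label{secmatch}

We keep the setting of Section \ref{sechorse}. We estimate the first two moments, along a slice, of the number of pairs $(u,v)$ that cancel.

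\subsection{Setting}

Let $m$ be large. By Lemmas \ref{lemdist} and \ref{lemclasses}(a), there is $r=e^{\tau-C}<1$ such that, on $U_m$, every word $w$ in a class has $f_w'\ge r$ on $J^+$ and $(f_w^{-1})'\ge r$ on $J^-$. Since $a>1/2$, for large $m$ we have
\begin{equation}\label{eqQ}
Q\sqrt r\ge2\qquad\text{and}\qquad|\beta|\le C|\tau|.
\end{equation}
Constants $C_m$ and $c_m$ may depend on $m$, while $C$ and $c$ do not. No constant depends on the large integer $j$ that we introduce now.

An \emph{outgoing family} $\cU$ is the set of all concatenations $w_1\ldots w_j$ with $w_i\in P_i$, for a given sequence of classes $P_1,\ldots,P_j\in\cP^+$. We call the $w_i$ \emph{blocks}. An \emph{incoming family} $\cV$ is defined in the same way from $\cP^-$. Each family has $Q^j$ elements, and different families of the same kind are disjoint. Put
\[
x_u=f_u(x_0)\ \ (u\in\cU),\qquad y_v=f_v^{-1}(y_0)\ \ (v\in\cV),\qquad\delta=r^j,\qquad k=Kj.
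\]
The integer $K$ will be fixed in Lemma \ref{lempair}. It is essential that it does not depend on $m$.

Fix a slice of order $k$ contained in $U_m$, and regard everything as a function of $z\in T$. Define
\[
F_{uv}(z)=f_{g_z}(x_u)-y_v,\qquad E_{uv}=\{z\in T\colon|F_{uv}(z)|\le\delta\}.
\]

\begin{lemma}[Matching implies cancellation]\label{lemcancel}
If $z\in E_{uv}$, then $\|A_{u\gamma_kv}\|\le e^{Cj}$ at $\bA(z)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemdist} and \ref{lemclasses}(a), each of the numbers $\|A_u\|$, $\|A_ux_0\|$, $\|A_v\|$, and $\|A_v^{-1}y_0\|$ equals $e^{-j\tau/2}$ up to a factor $e^{Cj}$. For a unit vector $x$, write $A_ux=\xi_1x_u+\xi_2x_u^\perp$. Then $|\xi_1|\le\|A_u\|$ and $|\xi_2|=|\det(A_ux,x_u)|\le\|A_ux_0\|^{-1}$. The matrix $g_z$ is bounded, the direction of $g_zx_u$ is within $\delta$ of $y_v$, and $\|A_vy_v\|=\|A_v^{-1}y_0\|^{-1}$. Therefore
\[
\|A_vg_zA_ux\|\le C\|A_u\|\Big(\frac1{\|A_v^{-1}y_0\|}+\delta\|A_v\|\Big)+C\frac{\|A_v\|}{\|A_ux_0\|}.
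\]
Since $\delta\le e^{j\tau}$, each term is at most $e^{Cj}$.
\end{proof}

\subsection{One and two matchings}

\begin{lemma}\label{lemsingle}
For large $j$, we have $c\delta\le\Leb(E_{uv})\le C\delta$.
\end{lemma}

\begin{proof}
By \eqref{eqturn}, \eqref{eqslice}, and Lemma \ref{lemdist},
\begin{equation}\label{eqF}
|\partial_zF_{uv}-(1,0)|\le\tfrac1{10}+C/k\le\tfrac15,\qquad|F_{uv}(0)|\le\rho/10.
\end{equation}
On every horizontal segment of $T$, the function $F_{uv}$ thus increases with slope in $[4/5,6/5]$, from a value at most $-\rho/2$ to a value at least $\rho/2$.
\end{proof}

Two simultaneous matchings impose a second condition: the turning map has to scale one distance onto another. The next lemma shows that this condition is transverse to the first one.

\begin{lemma}\label{lempair}
There is $K$, independent of $m$, such that the following holds for large $j$. Let $u,u'\in\cU$ have exactly $i^+$ final blocks in common, and let $v,v'\in\cV$ have exactly $i^-$ initial blocks in common, where $0\le i^\pm\le j$. With $i=\min\{i^+,i^-\}$,
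\[
\Leb(E_{uv}\cap E_{u'v'})\le C_m\,\delta^2r^{-i}.
\]
\end{lemma}

\begin{proof}
Consider the functions $d^+=d(x_u,x_{u'})$ and $d^-=d(y_v,y_{v'})$ on $U_m$. Suppose that $i^+<j$, and let $w$ be the concatenation of the common final blocks. Then $x_u=f_w(x)$ and $x_{u'}=f_w(x')$, where $x$ and $x'$ lie in the arcs of two different words of one class. So $d(x,x')\ge\kappa_m$, and $x,x'$ are $O_1(1)$ as functions of $\bA$. By \eqref{eqproj} and Lemma \ref{lemdist}, $d^+\ge\kappa_mr^{i^+}$ and $\log d^+=\tau_w+O_1(C_m)$. Moreover, $\tau_w$ is the sum of the corresponding functions of its blocks, up to $O_1(j)$. The same reasoning applies to $d^-$. By Lemma \ref{lemclasses}(a), whenever $i^\pm<j$ we have on $U_m$
\begin{equation}\label{eqd}
d^\pm\ge\kappa_mr^{i^\pm},\qquad|\log d^\pm-i^\pm\tau|+|\nabla\log d^\pm-i^\pm\beta|\le Cj+C_m.
\end{equation}

Let $E=E_{uv}\cap E_{u'v'}$, and assume that $E\ne\emptyset$. Let $C'\ge1$ be a large constant. If $\kappa_mr^i\le C'\delta$, the assertion follows from Lemma \ref{lemsingle}. So assume that $\kappa_mr^i>C'\delta$. In particular, $i<j$.

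On the slice, put $\tilde d=d(f_{g_z}x_u,f_{g_z}x_{u'})$. Then $d^+/C\le\tilde d\le Cd^+$, and $|\tilde d-d^-|\le2\delta$ on $E$. By \eqref{eqd}, $\max\{d^+,d^-\}\ge\kappa_mr^i>C'\delta$. If $C'$ is large enough, it follows that
\begin{equation}\label{eqcomp}
C^{-1}\le d^+/d^-\le C\quad\text{and}\quad\min\{\tilde d,d^-\}\ge c\,\kappa_mr^i\qquad\text{on }E.
\end{equation}
In particular, $u\ne u'$ and $v\ne v'$, so \eqref{eqd} holds for both signs. By \eqref{eqproj}, the function $\Phi=\log\tilde d-\log d^-$ is smooth on $T$ and equals
\[
\Phi=\tfrac12\big(\log f'_{g_z}(x_u)+\log f'_{g_z}(x_{u'})\big)+\log d^+-\log d^-.
\]
By \eqref{eqcomp}, $|\Phi|\le C_m\delta r^{-i}$ on $E$.

Evaluating \eqref{eqd} and \eqref{eqcomp} at one point of $E$, we get $|i^+-i^-|\,|\tau|\le Cj+C_m$. By \eqref{eqQ}, also $|i^+-i^-|\,|\beta|\le Cj+C_m$. Hence \eqref{eqd} gives
\[
|\nabla(\log d^+-\log d^-)|\le Cj+C_m\quad\text{on all of }U_m.
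\]
Together with \eqref{eqturn}, \eqref{eqslice}, and Lemma \ref{lemdist}, this shows that
\[
|\partial_z\Phi-(0,1)|\le\frac1{10}+\frac{Cj+C_m}{Kj}.
\]
Fix $K>20C$, with $C$ as in this last bound. For large $j$, the right-hand side is at most $1/5$. By \eqref{eqF}, the derivative of $(F_{uv},\Phi)$ is then within $1/2$ of the identity on the convex set $T$. So this map is injective and has Jacobian at least $1/4$. It sends $E$ into a rectangle of area at most $C_m\delta^2r^{-i}$.
\end{proof}

\subsection{Proof of Proposition \ref{prolocal}}

For an outgoing family $\cU$ and an incoming family $\cV$, let $X_{\cU\cV}=\sum_{u\in\cU,\,v\in\cV}\mathbf 1_{E_{uv}}$. By Lemma \ref{lemsingle}, $\int_TX_{\cU\cV}\ge cQ^{2j}\delta$. There are at most $Q^{4j-i^+-i^-}$ quadruples $(u,u',v,v')$ with given $i^\pm$. By Lemma \ref{lempair} and \eqref{eqQ},
\[
\int_TX_{\cU\cV}^2\le C_mQ^{4j}\delta^2\sum_{i^+,i^-\ge0}(Q\sqrt r)^{-i^+-i^-}\le4C_m(Q^{2j}\delta)^2.
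\]
Let $X$ be the sum of $X_{\cU\cV}$ over all pairs of families, and put
\[
R=\big(Q^2r\card\cP^+\card\cP^-\big)^j.
\]
Then $\int_TX\ge cR$. By the triangle inequality, $\|X\|_{L^2(T)}\le C_mR$. The Paley--Zygmund inequality gives $X\ge cR$, with a smaller $c$, on a subset of $T$ of relative measure at least $c_m>0$. This holds on every slice of order $k$ in $U_m$.

At such a parameter, Lemma \ref{lemcancel} provides at least $cR$ different words $w=u\gamma_kv$ with $\|A_w\|\le e^{Cj}$. Their common length is
\[
n=j\big(2mn_0+K(|e_1|+|e_2|)\big).
\]
By Lemma \ref{lemclasses} and \eqref{eqsuper},
\[
\tfrac1j\log R\ge2m\log b-\chi m-o(m)\ge2mn_0(c_0-2\varepsilon)-o(m).
\]
By \eqref{eqconcat} and Lemma \ref{lemhorse}, $\dist(\nu_w,\nu)\le\varepsilon+1/n_0+C/m$. As $C$ and $K$ do not depend on $m$, we can now fix $m$ so large that, for all large $j$,
\[
cR\ge e^{(c_0-3\varepsilon)n},\qquad e^{Cj}<e^{\varepsilon n},\qquad\dist(\nu_w,\nu)<3\varepsilon.
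\]

Let $\cG_j$ be the open set of $\bA\in U_m$ for which this length $n=n(j)$ has the property required in the proposition. By Fubini's theorem, every box $B\subset U_m$ satisfies $\Leb(\cG_j\cap B)\ge c_*c_m\Leb(B)$ for all large $j$. So the set of parameters lying in infinitely many $\cG_j$ has relative measure at least $c_*c_m$ in every box. By the Lebesgue density theorem, it has full measure in $U_m$. \qed

\subsection{Proof of Theorem \ref{thE}}

Let $\cO$ belong to a fixed countable base of $\cM$, let $c>0$ be rational, and let $p\in\bN$. Let $\cH(\cO,c)$ be the set of $\bA\in\fE_N$ such that $h(\nu)-\lambda(\bA,\nu)>c$ for some $\nu\in\cO$. Let $\cG(\cO,c,p)$ be the set of $\bA$ for which, for some $n\ge p$, at least $e^{cn}$ words of length $n$ satisfy $\nu_w\in\cO$ and $\|A_w\|<e^{n/p}$. Both sets are open.

By Proposition \ref{prolocal} with small $\varepsilon$, every point of $\Omega'\cap\cH(\cO,c)$ has a neighborhood in which $\cG(\cO,c,p)$ has full measure. Countably many of these neighborhoods cover $\Omega'\cap\cH(\cO,c)$. Hence $\cH(\cO,c)\setminus\cG(\cO,c,p)$ is null. It is relatively closed in an open set, so it is also nowhere dense.

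Remove these countably many sets from $\Omega$. What remains is residual and has full measure in $\fE_N$. Let $\bA$ belong to it and let $h(\nu)>\lambda(\nu)$. Then $\bA$ is dense, and $\bA\in\cG(\cO,c,p)$ for every basic neighborhood $\cO$ of $\nu$, every positive rational $c<h(\nu)-\lambda(\nu)$, and every $p$. Lemma \ref{lembounded} finishes the proof. \qed

\section{Proofs of Theorems \ref{thA} and \ref{thB} and of Corollary \ref{corC}}\label{secfinal}

\subsection{Proof of Theorem \ref{thA}}

The sums $Z_n=\sum_{|w|=n}\|A_w\|^{-1}$ are supermultiplicative, so $\frac1n\log Z_n$ converges to its supremum $P$. By Jensen's inequality, every $\nu\in\cM$ satisfies
\[
\sum_{|w|=n}\nu[w]\big(-\log\nu[w]-\log\|A_w\|\big)\le\log Z_n.
\]
Hence $h(\nu)-\lambda(\nu)\le P$. Conversely, choose blocks of length $n$ independently with probabilities $\|A_w\|^{-1}/Z_n$, and average over $n$ shifts. The resulting invariant measure has $h-\lambda\ge\frac1n\log Z_n$. Thus, for every elliptic cocycle,
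\begin{equation}\label{eqvar}
h_0(\bA)\le\sup_\cM(h-\lambda)=P.
\end{equation}

If $\bA$ is dense, there are noncommuting products $A_u,A_v$ close to the identity. The words $uv$ and $vu$ are different, have the same length, and have norms less than $2$. So $P>0$. If $\bA$ also satisfies Theorem \ref{thE}, we apply that theorem to measures with $h-\lambda$ close to $P$ and obtain $h_0(\bA)\ge P$. \qed

\subsection{Proof of Theorem \ref{thB}}

Let $\bA\in\Omega$ satisfy Theorem \ref{thE} and be such that $h-\lambda$ is upper semicontinuous. By Theorem \ref{thD}, this holds for almost every $\bA\in\fE_N$. If $\nu_j\in\cM_0(\bA)$ and $\nu_j\to\nu$, then
\[
0\le\limsup_jh(\nu_j)=\limsup_j\big(h(\nu_j)-\lambda(\nu_j)\big)\le h(\nu)-\lambda(\nu).
\]
If $h(\nu)>\lambda(\nu)$, Theorem \ref{thE} gives a sequence for which the last inequality is an equality.

Suppose that $h(\nu)=\lambda(\nu)$. Since $P>0$, by \eqref{eqvar} there is $\nu_*$ with $h(\nu_*)>\lambda(\nu_*)$. For $0<t\le1$, the measure $(1-t)\nu+t\nu_*$ has $h>\lambda$, so it lies in $\overline{\cM_0(\bA)}$. Hence $\nu$ lies there too. By the displayed inequality, the entropy tends to $0$ along every approximating sequence. \qed

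\subsection{Proof of Corollary \ref{corC}}

Item (2) is part of Theorem \ref{thB}. Item (1) follows from Theorem \ref{thB} and the next lemma.

\begin{lemma}
Let $\bA$ be dense and let $\nu$ be ergodic. If $\lambda$ is discontinuous at $\nu$, then $\nu\in\overline{\cM_0(\bA)}$.
\end{lemma}

\begin{proof}
As $\lambda$ is upper semicontinuous, there are $c>0$ and $\nu_j\to\nu$ with $\lambda(\nu_j)\le\lambda(\nu)-2c$. A fixed positive proportion of the ergodic components of $\nu_j$ have exponent at most $\lambda(\nu)-c$. Since $\nu$ is an extreme point of $\cM$, the ergodic decomposition of $\nu_j$ concentrates near $\nu$. So we may assume that the $\nu_j$ are ergodic, that $\lambda(\nu_j)\le\lambda(\nu)-c$, and that they have ergodic lifts $\mu_j$ converging to a lift of $\nu$. Put $L=\max_i\log\|A_i\|$ and $\kappa=c/(4L)$.

Take a $\mu_j$-typical point $(\xi,x)$ and put $a_t=\log\|A_{\xi|t}x\|$ for $0\le t\le n$. Let $t_*$ be a minimum point of $a$. Put $b_t=\min_{i\le t}a_i$ for $t\le t_*$, and $b_t=\min_{i\ge t}a_i$ for $t\ge t_*$. The total variation of $b$ is $a_0+a_n-2a_{t_*}=\lambda(\nu_j)n+o(n)$. The times with $a_t=b_t$ cut $[0,n]$ into intervals, which we call \emph{excursions}.

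On an excursion $[p,q]$ we have $|a_p-a_q|\le L$ and $a_t\ge\max\{a_p,a_q\}-L$. In the positively oriented orthonormal frames whose first vector points along $A_{\xi|t}x$, the cocycle is upper triangular. The product over the excursion has bounded diagonal entries, and its remaining entry is at most $C\sum_{t=p}^{q-1}e^{a_p+a_q-2a_t}$ in modulus. So the word $w$ read during an excursion satisfies
\begin{equation}\label{eqexc}
\|A_w\|\le C|w|,
\end{equation}
with $C$ depending only on $\bA$.

Given $R$, let $n_R$ be the total length of the excursions of length at least $R$. The sequence $a-b$ is nonnegative, has increments at most $2L$ in modulus, and vanishes at the ends of excursions. Split it into its parts on the long and on the short excursions. By \eqref{eqbirk}, for every $m$,
\[
\Lambda_m(\mu_j)\le\lambda(\nu_j)+\frac{2LR}m+2L\frac{n_R}n+o(1)\quad\text{as }n\to\infty.
\]
Choose $m$ large and use \eqref{eqLambda}. It follows that $n_R\ge\kappa n$, provided that $j$ is large in terms of $R$ and that $n$ is then large.

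Let $\varepsilon>0$. By ergodicity of $\nu$, there is $l>1/\varepsilon$ such that the continuous function $\psi(\xi)=\dist(\nu_{\xi|l},\nu)$ has $\int\psi\,d\nu<\varepsilon\kappa$. For large $j$, and then large $n$, we get $\sum_{t<n}\psi(\sigma^t\xi)<\varepsilon\kappa n$. So $\psi$ has average less than $\varepsilon$ on some excursion of length at least $R$. Cut the word $w$ of this excursion into blocks of length $l$ and two shorter ends, using the residue class modulo $l$ on which the sum of $\psi$ is smallest. By \eqref{eqconcat}, $\dist(\nu_w,\nu)\le2\varepsilon+4l/R$. As $R$ is arbitrarily large, this and \eqref{eqexc} verify the hypothesis of Lemma \ref{lembounded} with $c=0$.
\end{proof}

\begin{remark}[The exceptional set]\label{remsharp}
Consider the open set of cocycles with $A_1$ hyperbolic and $A_2$ elliptic. The Dirac mass $\nu$ at $111\ldots$ has $h(\nu)=0<\lambda(\nu)$. After a small change of its angle, some power $A_2^k$ maps the expanding direction of $A_1$ to the contracting one. The products $A_1^nA_2^kA_1^n$ are then bounded in $n$. Hence, for each $p$, an open and dense set of these cocycles has a word $w$ with $|w|>p$, $\dist(\nu_w,\nu)<1/p$, and $\|A_w\|<e^{|w|/p}$. By Lemma \ref{lembounded}, $\nu\in\overline{\cM_0(\bA)}$ for a residual subset of this open set. So ``almost every'' cannot be replaced by ``generic'' in Theorems \ref{thB} and \ref{thD}.
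\end{remark}

\end{document}
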